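\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Periodic waves for the fractional BBM equation]{A direct proof of the uniqueness and stability of periodic waves for the fractional Benjamin-Bona-Mahony equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76B25, 35Q53, 35B35.}
\keywords{Fractional BBM equation, periodic minimizers, uniqueness, spectral stability, orbital stability.}

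\begin{abstract}
Amaral, Borluk, Muslu, Natali and Oruc stated a theorem on the existence, uniqueness and stability of zero-mean periodic waves of the fractional Benjamin-Bona-Mahony equation, under a condition on the kernel of the linearized operator. We give a short, self-contained proof. Uniqueness follows by continuation in the wave speed, and the spectral statements by splitting one direction off a quadratic form. We also prove the kernel condition, which was conjectured by Natali, Le and Pelinovsky, and we correct one borderline eigenvalue count.
\end{abstract}

\maketitle

\section{Introduction}

We consider the fractional Benjamin-Bona-Mahony (fBBM) equation
\begin{equation}\label{bbm}
u_t+u_x+uu_x+(D^\alpha u)_t=0,\qquad \tfrac13<\alpha\le2,
\end{equation}
for real functions of period $2\pi$ in $x$, where $D^\alpha$ has symbol $|n|^\alpha$. For $\alpha=2$ this is the BBM model of long surface waves, and for $\alpha=1$ it is the regularized Benjamin-Ono model of internal waves. The flow formally preserves
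\[
E(u)=\frac12\int_{-\pi}^{\pi}(D^{\frac\alpha2}u)^2-\frac{u^3}{3}\,dx,\quad
P(u)=\frac12\int_{-\pi}^{\pi}(D^{\frac\alpha2}u)^2+u^2\,dx,\quad
M(u)=\int_{-\pi}^{\pi}u\,dx .
\]
We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $L^2_{per}$, and $H^s$ for $H^s_{per}$. The subspace of functions with zero mean is $X_0$, and $\Pi_0$ is the orthogonal projection onto it.

A traveling wave $\phi(x-ct)$ with $\phi\in X_0$ satisfies
\begin{equation}\label{wave}
cD^\alpha\phi+(c-1)\phi-\tfrac12\phi^2+A=0,\qquad A=\tfrac1{4\pi}\|\phi\|^2 .
\end{equation}
Thus $\phi$ is a critical point of $\cG=E+(c-1)P+AM$, with Hessian
\[
\cL=cD^\alpha+c-1-\phi .
\]
The linearized flow is generated by $J\cL$, where $J=(1+D^\alpha)^{-1}\partial_x$. We let $\cL|_{X_0}$ be the operator $\Pi_0\cL$ on $X_0$, and $n(\cdot)$ the number of negative eigenvalues.

\begin{definition}
The wave $\phi$ is \emph{spectrally stable} if the spectrum of $J\cL|_{X_0}$ lies in $i\mathbb R$. It is \emph{orbitally stable} if for each $\varepsilon>0$ all initial data close enough to $\phi$ in $H^{\alpha/2}$ give global solutions with $\inf_y\|u(t,\cdot+y)-\phi\|_{H^{\alpha/2}}<\varepsilon$ for all $t$. An even profile is \emph{single-lobe} if $\phi'<0$ on $(0,\pi)$.
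\end{definition}

Hur and Johnson \cite{HJ} studied periodic waves that minimize the energy at fixed momentum and mass. Natali, Le and Pelinovsky \cite{NLP} fixed the cubic term and the mean instead. For the fractional KdV equation they counted the negative eigenvalues under the assumption $\ker(\cL|_{X_0})=[\phi']$, which they conjectured to hold always. Amaral, Borluk, Muslu, Natali and Oruc \cite{ABMNO} treated \eqref{bbm} under the same assumption, through the problem
\begin{equation}\label{min}
\inf\Big\{\cB_c(u):\ u\in H^{\frac\alpha2}\cap X_0,\ \int_{-\pi}^{\pi}u^3dx=\tau\Big\},\qquad
\cB_c(u)=cP(u)-\tfrac12\|u\|^2 .
\end{equation}
Their argument uses a fractional P\'olya-Szeg\H{o} inequality, the oscillation theorem of \cite{HJ}, matrix index formulas, continuation in $\alpha$ up to explicit elliptic functions, bifurcation theory, Stokes expansions and an abstract stability theorem. We prove their main result without any of these.

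\begin{theorem}\label{main}
Let $\alpha\in(\frac13,2]$ and $\tau>0$. For every $c>\frac12$, equation \eqref{wave} has a smooth, even, single-lobe solution $\phi\in X_0$ such that $(\tau/\int_{-\pi}^\pi\phi^3)^{1/3}\phi$ solves \eqref{min}. It satisfies $\ker(\cL|_{X_0})=[\phi']$, and $c\mapsto\phi$ is smooth into every $H^s$. With $d=1+2A(c)-c-cA'(c)$, the following hold.
\begin{itemize}
\item[i)] $n(\cL)=1$ if $d\le0$, and $n(\cL)=2$ if $d>0$.
\item[ii)] Zero is a simple eigenvalue of $\cL$ if and only if $d\ne0$.
\item[iii)] The solution of \eqref{min} is unique up to translations.
\item[iv)] $\phi$ is spectrally stable if $A'(c)+\frac1\pi\cB_c(\phi)>0$, and also if $\alpha\ge\frac12$.
\item[v)] $\phi$ is orbitally stable if $\alpha>1$.
\end{itemize}
\end{theorem}

Compared with \cite[Theorem 1.3]{ABMNO}, the kernel condition is now a conclusion, iii) holds for $\alpha\le\frac12$ as well, and iv) and v) do not require $d\ne0$. We have made explicit the rescaling and the translations that are implicit there. One clause had to be changed: \cite{ABMNO} asserts that $n(\cL)=2$ when $d=0$. That case does occur (Remark \ref{remd}), and the correct count is $1$, as in \cite{NLP}.

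For existence we replace the Fourier coefficients of a minimizer by their moduli, in the spirit of \cite{LS}. For iii) we adapt the continuation scheme of Frank and Lenzmann \cite{FL}, but we vary $c$ rather than $\alpha$. As $c\downarrow\frac12$ the waves become small, and two small waves can be compared directly. Items i), ii), iv) and v) come from two identities for $\partial_c\phi$.

The uniqueness proof in \cite{ABMNO} assumes the kernel condition along whole branches of solutions. A reader who likewise grants it for the ground states defined below may skip Subsection \ref{kernel}; see Remark \ref{remcond}. That subsection proves the condition by testing the primitive of a kernel element against the generator of dilations. The dilation test is standard on the line \cite{FL}, and in \cite{SZZ} it is combined with the monotonicity of a quotient. Our monotonicity comes from Lemma \ref{rearr}, a Picone-type inequality (compare \cite{FW}). We regard it as a linearized relative of the height interpolation of Delgadino, Yan and Yao \cite{DYY}, which Jiang, Zeng and Zhou \cite{JZZ} applied to fractional equations on the line. The replacement of $\eta'$ by $-|\eta'|$ is familiar from spectral gap estimates for diffusions \cite{CW}.

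Section 2 treats the Cauchy problem. Section 3 contains existence, uniqueness and the eigenvalue count. Spectral stability is proved in Section 4 and orbital stability in Section 5.

\section{Well-posedness}

\begin{proposition}\label{gwp}
If $\alpha>1$, then \eqref{bbm} is globally well posed in $H^{\alpha/2}$ and conserves $E$, $P$ and $M$.
\end{proposition}

\begin{proof}
The equation reads $u_t=-J(u+\frac12u^2)$. Since $J$ is bounded on the algebra $H^{\alpha/2}$, this is an ordinary differential equation with a smooth vector field. The range of $J$ lies in $X_0$, so $M$ is conserved. The gradient of $P-E$ is $u+\frac12u^2$ and $J$ is skew-symmetric, so $P-E$ is conserved. Finally, $\frac{d}{dt}P=-\la u,\partial_x(u+\frac12u^2)\ra=0$, because this expression is continuous on $H^{\alpha/2}$ and vanishes for smooth $u$. As $P$ controls the norm, solutions are global.
\end{proof}

\section{Existence, Uniqueness and Spectral Properties of Minimizers}

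Put $\phi=cu$ and $\omega=1-1/c$. Then \eqref{wave} becomes
\begin{equation}\label{eq}
(D^\alpha+\omega)u=\tfrac12\Pi_0u^2,\qquad u\in X_0,
\end{equation}
and $\cL=cL$ with $L=D^\alpha+\omega-u$. We allow every $\omega>-1$. The form $I(u)=\la(D^\alpha+\omega)u,u\ra$, a positive multiple of $\cB_c$, is the square of an equivalent norm on $H^{\alpha/2}\cap X_0$.

Solutions of \eqref{eq} in $H^{\alpha/2}$ are smooth, and for bounded $\omega$ a bound in $H^{\alpha/2}$ gives bounds in every $H^s$. Indeed, if $u\in H^s$ with $\frac\alpha2\le s<\frac12$, then $u^2\in H^{2s-1/2}$ and \eqref{eq} gains at least $\frac12(3\alpha-1)$ derivatives. For $s>\frac12$ the space $H^s$ is an algebra. Every nonzero solution satisfies
\begin{equation}\label{basic}
Lu'=0,\qquad \Pi_0Lu=-\tfrac12\Pi_0u^2,\qquad -\la Lu,u\ra=\tfrac12\la u^2,u\ra=I(u)>0 .
\end{equation}

\subsection{Existence of minimizers}

\begin{definition}
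A \emph{ground state} is a nonzero even solution $u=\sum_{n\ge1}a_n\cos nx$ of \eqref{eq} with $a_1\ge0$ and $n(L|_{X_0})=1$. We write $p=-u'$.
\end{definition}

\begin{lemma}\label{shape}
For a ground state, $p$ spans the odd part of $\ker L$, and $p/\sin x$ is positive and nonincreasing on $(0,\pi)$. Moreover,
\begin{equation}\label{coef}
0<a_n\le a_1,\qquad a_1^2\le8(1+\omega)(2^\alpha+\omega).
\end{equation}
\end{lemma}

\begin{proof}
The even function $u$ is a negative direction, so $L\ge0$ on odd functions. Choose $\Lambda>0$ with $q=u-\omega+\Lambda>0$, and let $S=(D^\alpha+\Lambda)^{-1}q$ act on odd functions. It is compact and self-adjoint in $L^2(q\,dx)$, its spectrum lies in $[0,1]$, and its fixed points are the odd elements of $\ker L$.

The function $(\lambda^{\alpha/2}+\Lambda)^{-1}$ is completely monotone in $\lambda$. By Bernstein's theorem, $(D^\alpha+\Lambda)^{-1}$ is therefore a positive mixture of the heat operators $e^{t\partial_x^2}$. On odd functions these have positive kernels on $(0,\pi)$. By the Perron-Frobenius theorem, the eigenvalue $1$ of $S$ is simple and $p$ has no zero in $(0,\pi)$. Since $a_n=\frac2{\pi n}\int_0^\pi p\sin nx\,dx$ and $a_1\ge0$, we get $p>0$, $a_1>0$ and $|a_n|\le a_1$. Also, $S^j\sin x$ converges in $L^2$ to a positive multiple of $p$.

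Write $u=\psi(y)$ with $y=\cos x$, so that $p=\psi'(y)\sin x$. We claim that all derivatives of $\psi$ are nonnegative. Suppose that $\psi',\dots,\psi^{(k)}\ge0$. Consider the cone of functions $\gamma(y)\sin x$ with $\gamma$ smooth and $\gamma,\dots,\gamma^{(k)}\ge0$ on $[-1,1]$. Multiplication by $q$ preserves it. So does the heat flow, by the maximum principle, because $\gamma_j=\gamma^{(j)}$ evolves by
\[
\partial_t\gamma_j=(1-y^2)\gamma_j''-(2j+3)y\gamma_j'-(j+1)^2\gamma_j
\]
and the drift points inward at $y=\pm1$. Hence $S^j\sin x$ stays in the cone, and $\psi^{(k+1)}\ge0$ in the limit. This proves the claim.

In particular, $p/\sin x=\psi'(\cos x)$ is nonincreasing. By Jacobi's formula, $a_n$ is a positive multiple of $\int_0^\pi\psi^{(n)}(\cos x)\sin^{2n}x\,dx$, so $a_n\ge0$. Now \eqref{eq} reads
\[
(n^\alpha+\omega)a_n=\tfrac14\sum_{j+k=n}a_ja_k+\tfrac12\sum_{k\ge1}a_ka_{k+n}.
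\]
This gives $a_n>0$ by induction. It also gives $a_2\le2(1+\omega)$ and $a_1^2\le4(2^\alpha+\omega)a_2$.
\end{proof}

\begin{proposition}\label{exist}
Problem \eqref{min} has a solution, and each solution is a positive multiple of a translate of a ground state. The same holds with $I$ in place of $\cB_c$, for every $\omega>-1$.
\end{proposition}

\begin{proof}
A minimizer exists because $H^{\alpha/2}$ embeds compactly in $L^3$. It maximizes $\int u^3/I(u)^{3/2}$, and by the Lagrange rule a positive multiple $u$ of it solves \eqref{eq}. The second-order condition gives $L\ge0$ on $\{1,u^2\}^\perp$, so $n(L|_{X_0})=1$ by \eqref{basic}.

Let $\tilde u$ have Fourier coefficients $|\hat u_n|$. Then $I(\tilde u)=I(u)$ and
\[
\int_{-\pi}^\pi u^3dx=2\pi\sum_{j+k+l=0}\hat u_j\hat u_k\hat u_l\le\int_{-\pi}^\pi\tilde u^3dx .
\]
So equality holds, and $\tilde u$ is an even maximizer with the same normalization. It is therefore a ground state. By \eqref{coef}, $\hat u_n\ne0$ for $n\ne0$, and equality forces $\hat u_1\hat u_n\overline{\hat u_{n+1}}>0$ for $n\ge1$. After a translation that makes $\hat u_1>0$, we have $u=\tilde u$.
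\end{proof}

\subsection{The kernel of the linearized operator}\label{kernel}

Fix a ground state $u$. In this subsection, integrals without limits are taken over $(0,\pi)$, and a capital letter denotes a primitive: $F(x)=\int_0^xf$. Let $\cH$ be the space of primitives of even functions in $H^{\alpha/2}\cap X_0$. Its elements vanish at $0$ and $\pi$. The form
\[
Q(F,G)=\int(Lf)g,\qquad Q(F)=Q(F,F),
\]
has exactly one negative direction on $\cH$. For $G\in\cH$ and $f\in H^3$, integration by parts gives $Q(F,G)=-\int(Lf)'G$ and $\int ug=\int pG$.

Put $b=-u(\pi)>0$ and $v=u+b\ge0$. Then $V=U+bx$ and, on $(0,\pi)$,
\begin{equation}\label{UV}
(Lu)'=pu,\qquad (Lv)'=pv,\qquad vU-uV=b(V-xv)>0 .
\end{equation}
By concavity, $U/\sin x$ and $V/x$ have positive lower bounds. For $\alpha<2$ we use the formula
\[
D^\alpha=\int_0^\infty T_m\,d\mu(m),\qquad T_m=1-m^2(D^2+m^2)^{-1},\qquad d\mu=\tfrac2\pi\sin\tfrac{\pi\alpha}2\,m^{\alpha-1}dm,
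\]
and we write $s_m(x)=\sinh mx/\sinh m\pi$.

\begin{lemma}\label{rearr}
Let $\xi=V$, or let $\xi\in\cH$ with $\xi'\in H^3$ and $\xi\ge\delta\sin x$ for some $\delta>0$. For $F=\xi\eta\in\cH$ define
\[
K_\xi(F)=Q(F)+\int(L\xi')'\,\frac{F^2}{\xi},\qquad F^*=\xi\eta^*,\qquad \eta^*(x)=\int_x^{x_0}|\eta'|,
\]
where $x_0=\pi$ in the first case and $x_0=\frac\pi2$ in the second. Then $F^*\in\cH$ and $K_\xi(F^*)\le K_\xi(F)$.
\end{lemma}

\begin{proof}
By Hardy's inequalities, $\eta$, $\xi\eta'$ and $\eta^*$ lie in $L^2$. Hence $F^*\in H^1_0(0,\pi)$ and $\xi\eta^2,\,\xi(\eta^*)^2\in W^{1,1}_0(0,\pi)$. We have
\[
K_\xi(F)=\int(Lf)f-\int(L\xi')(\xi\eta^2)',\qquad f^2-\xi'(\xi\eta^2)'=\xi^2(\eta')^2 .
\]
So the part $\omega-u$ of $L$ contributes equally for $F$ and $F^*$, and it remains to treat $D^\alpha$.

Let $\Gamma_m>0$ be the Dirichlet Green function of $-\partial_x^2+m^2$ on $(0,\pi)$. For any even $f$, the primitive of $(D^2+m^2)^{-1}f$ is $\Gamma_mF+m^{-2}F(\pi)s_m$. Thus, whenever $G(\pi)=0$,
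\[
\int(T_mf)g=\int fg-m^2\int FG+m^4\iint\Gamma_m(x,y)F(x)G(y)+m^2F(\pi)\int s_mG .
\]
Applying this to the pairs $(F,F)$ and $(\xi,\xi\eta^2)$, we find
\begin{multline*}
\int(T_mf)f-\int(T_m\xi')(\xi\eta^2)'\\
=\int\xi^2(\eta')^2-\frac{m^4}2\iint\Gamma_m(x,y)\xi(x)\xi(y)\big(\eta(x)-\eta(y)\big)^2-m^2\xi(\pi)\int s_m\xi\eta^2 .
\end{multline*}
The right side does not increase when $\eta$ is replaced by $\eta^*$. Indeed, $|\eta^*(x)-\eta^*(y)|\ge|\eta(x)-\eta(y)|$, and $\eta^*\ge|\eta|$ if $\xi(\pi)>0$. We may integrate in $d\mu$, since $T_m\ge0$ and $\|T_m\xi'\|_\infty\le C(1+m^2)^{-1}$. This proves both assertions for $\alpha<2$. For $\alpha=2$, let the exponent of $D^\alpha$ increase to $2$, keeping $\xi$ and $F$ fixed.
\end{proof}

We will use the lemma through the following observation. If $B\ge0$ is a quadratic form, then $B(F^*-F)=B(F^*)-B(F)-2B(F,F^*-F)$, and so
\begin{equation}\label{trick}
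B(F^*)\le B(F)\ \text{ and }\ B(F,F^*-F)\ge0\quad\Longrightarrow\quad F^*-F\in\ker B .
\end{equation}
Note that $(F^*-F)/\xi$ is always nonincreasing.

\begin{lemma}\label{super}
There is $W\in\cH$ with $w\in H^3$ and $W\ge\delta\sin x$ for some $\delta>0$, such that $\rho:=(Lw)'$ equals $pv\sigma$ with $\sigma$ positive and nonincreasing on $(0,\pi)$.
\end{lemma}

\begin{proof}
Take $\xi=V$, write $K=K_V$, and let $\cC$ be the cone of those $F\in\cH$ for which $F/V$ is nonincreasing, hence nonnegative. By \eqref{UV}, $(U/V)'<0$ and
\begin{equation}\label{KU}
K(U,F)=\int p\,(vU-uV)\frac FV>0\qquad\text{for }F\in\cC\setminus\{0\}.
\end{equation}

By Hardy's inequalities, $\int V^2((F/V)')^2$ is comparable to $\int f^2$. So $K$ attains a minimum $e$ on the set where this integral equals $1$, and by Lemma \ref{rearr} some minimizer $F$ lies in $\cC$. Then $K(U,F)=e\int V^2(U/V)'(F/V)'$, so $e>0$ by \eqref{KU}. Hence $K$ is coercive on $\cH$.

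It follows that $K(F)/\int pvF^2/V$ attains a minimum $\theta>0$, and $\theta<1$ because $Q(U)<0$. Since $F^*\ge|F|$, there is a minimizer $W\in\cC$. Its Euler-Lagrange equation is $(Lw)'=pv\sigma$ with $\sigma=(1-\theta)W/V$. The weight $pv/V$ is smooth and even at $0$ and vanishes to third order at $\pi$. Its even periodic extension is therefore $C^2$, and bootstrapping gives $w\in H^3$.

It remains to bound $W$ from below. For $F=V\eta\in\cC$ we have
\[
K(W-\delta U,F)=-\int\eta'Y,\qquad Y(x)=\int_0^xp\,\big[\theta vW-\delta(vU-uV)\big].
\]
Near $0$, both $W/x$ and $v$ have positive lower bounds, while $vU-uV=O(x)$. Also $W\ge0$ everywhere. So $Y\ge0$ on $[0,\pi]$ if $\delta>0$ is small. By \eqref{trick} with $B=K$, we get $W-\delta U=(W-\delta U)^*\ge0$.
\end{proof}

The next lemma concerns the generator of dilations,
\[
z=xu'+\alpha u+b,\qquad Z=xv+(\alpha-1)U\in\cH .
\]
We say that $G$ is \emph{balanced} if $\int pG=0$ and $(x_1-x)G(x)\ge0$ on $(0,\pi)$ for some $x_1\in(0,\pi)$.

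\begin{lemma}\label{dil}
For $G\in\cH$ with $g\in H^3$ we have $Q(Z,G)=-(\alpha\omega+b)\int pG-R(G)$, where $R(G)\ge0$ if $G\ge0$, and $R(G)\le0$ if $G$ is balanced. Moreover, $\int\rho Z>0$.
\end{lemma}

\begin{proof}
Let $u_m=(D^2+m^2)^{-1}u$. Since $m^2u_m$ is an average of $u$, we have $u_m''(\pi)=m^2u_m(\pi)-u(\pi)\ge0$. The function $xu_m'-\pi m^{-2}u_m''(\pi)s_m'$ satisfies Neumann conditions on $[0,\pi]$, and $-\partial_x^2+m^2$ maps it to $xu'-2u_m''$. Hence
\[
T_m(xu')=x(T_mu)'-m\,\partial_mT_mu+\pi u_m''(\pi)s_m' .
\]
For $\alpha<2$, pair this with $g$ and integrate in $d\mu$. Since $Lu'=0$, we obtain
\[
\int xu'\,Lg=\alpha\int(D^\alpha u)g-R(G),\qquad R(G)=\pi\int_0^\infty m^2u_m''(\pi)\Big(\int s_mG\Big)d\mu(m).
\]
For $\alpha=2$, integration by parts gives the same identity with $R(G)=-\pi u''(\pi)g(\pi)$. The formula for $Q(Z,G)$ follows, because $\alpha D^\alpha u+L(\alpha u+b)$ differs from $-(\alpha\omega+b)u$ by a constant.

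Clearly $R(G)\ge0$ if $G\ge0$. Let $G$ be balanced. Then $g(\pi)\ge0$. Also $s_m/p$ is increasing by Lemma \ref{shape}, so $\int s_mG=\int\big(\frac{s_m}{p}-\frac{s_m}{p}(x_1)\big)pG\le0$. Thus $R(G)\le0$.

Finally, $\alpha>\frac13$ gives $Z>xv-\frac23V$. The function $Y=\frac13v^2(V-xv)$ is nonnegative, vanishes at $0$ and $\pi$, and has derivative $pv(xv-\frac23V)$. Therefore $\int\rho Z>\int\sigma Y'=-\int\sigma'Y\ge0$.
\end{proof}

\begin{proposition}\label{nondeg}
Every ground state satisfies $\ker(L|_{X_0})=[u']$. Moreover, the even solution $f$ of $L|_{X_0}f=-u$ satisfies
\begin{equation}\label{slope}
\la f,u\ra>0\quad\text{if }\alpha\ge\tfrac12,\qquad\qquad 2\omega\la f,u\ra\ge-\|u\|^2\quad\text{if }\omega>0 .
\end{equation}
\end{proposition}

\begin{proof}
The odd kernel is known from Lemma \ref{shape}. Let $f\ne0$ be an even solution of $L|_{X_0}f=-\epsilon u$, where $\epsilon\in\{0,1\}$. Then $f$ is smooth and $Q(F,G)=-\epsilon\int pG$ for all $G\in\cH$.

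We first arrange that $F/W$ is nonincreasing. Since $Q(W)=-\int\rho W<0$ and $Q$ has only one negative direction,
\[
B(G)=Q(G)-\frac{Q(G,W)^2}{Q(W)}\ge0,\qquad \ker B=\ker Q+[W].
\]
With $d\nu=\rho W\,dx$,
\[
B(W\eta)=K_W(W\eta)-\frac1{2\int d\nu}\iint\big(\eta(x)-\eta(y)\big)^2d\nu(x)\,d\nu(y).
\]
So Lemma \ref{rearr} with $\xi=W$ gives $B(F^*)\le B(F)$. If $G/W$ is nonincreasing, then
\[
B(F,G)=\epsilon\Big(\frac{\int pW}{\int\rho W}\int\rho G-\int pG\Big)\ge0 .
\]
This is Chebyshev's inequality for the nonincreasing functions $G/W$ and $\rho/p$ and the measure $pW\,dx$. By \eqref{trick}, $F^*$ differs from a solution of the same equation by a multiple of $W$. We replace $F$ by that solution. Now $F/W$ is nonincreasing. If $\epsilon=0$ it is not constant, since the original quotient was not.

Put $t=\int pF/\int pW$. Then $G=F-tW$ is balanced, and Lemma \ref{dil} gives
\begin{equation}\label{key}
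0\le Q(Z,G)=t\int\rho Z-\epsilon\int pZ .
\end{equation}

If $\epsilon=0$, this forces $t\ge0$, so $Q(U,G)=t\int\rho U\ge0$. On the other hand $G\ne0$, and
\[
Q(U,G)=-\int puG=-\int p\,\big(u-u(x_1)\big)G<0 .
\]
This contradiction shows that the even kernel is trivial.

Hence the equation with $\epsilon=1$ has exactly one even solution, and \eqref{key} becomes
\[
t\int\rho Z\ge\int uz=\Big(\alpha-\frac12\Big)\int u^2+\frac\pi2b^2 .
\]
Recall that $\int uf=t\int pW$. If $\alpha\ge\frac12$, then $t>0$, which proves the first bound. The second needs proof only if $t<0$. By Lemma \ref{dil}, $\int\rho Z=-Q(Z,W)\ge\alpha\omega\int pW$, and so
\[
\alpha\omega\int uf\ge t\int\rho Z\ge\Big(\alpha-\frac12\Big)\int u^2\ge-\frac\alpha2\int u^2 .\qedhere
\]
\end{proof}

Equation \eqref{eq} is also the profile equation of the fractional KdV equation. So Propositions \ref{exist} and \ref{nondeg} prove the conjecture of \cite{NLP}.

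\subsection{Uniqueness of minimizers}

\begin{proposition}\label{unique}
For each $\omega>-1$ there is exactly one ground state, and it depends smoothly on $\omega$.
\end{proposition}

\begin{proof}
Since $\ker(L|_{X_0})=[u']$, the implicit function theorem puts each ground state on a locally unique smooth branch of even solutions. These solutions are ground states, because $a_1>0$ persists and the simple eigenvalue $0$ is held in place by $u'$. On a branch, $L|_{X_0}\partial_\omega u=-u$. Pairing with $u$ and using \eqref{basic}, we get
\begin{equation}\label{dI}
\frac{d}{d\omega}I(u)=\frac32\la u^2,\partial_\omega u\ra=3\|u\|^2>0 .
\end{equation}

Follow a branch as $\omega$ decreases. By \eqref{dI} the sum $\sum_{n\ge2}(n^\alpha-1)a_n^2$ stays bounded, and by \eqref{coef} so does $a_1$. The branch is thus bounded in every $H^s$. A limit point at some $\omega>-1$ is nonzero, since $I(u)=\frac12\int u^3\le CI(u)^{3/2}$. It has at most one negative direction in $X_0$, so it is a ground state and the branch continues through it. Hence the branch extends down to $\omega=-1$. There all coefficients tend to $0$ by \eqref{coef}, so $u\to0$ uniformly.

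Suppose that two ground states differ at some $\omega$. By local uniqueness, their branches $u_1,u_2$ differ for all smaller $\omega>-1$. Let $\tilde L=D^\alpha+\omega-\frac12(u_1+u_2)$. Then $\Pi_0\tilde L(u_1-u_2)=0$, and the positivity of the coefficients gives
\[
\la\tilde Lu_1,u_1\ra=-\tfrac12\la u_1^2,u_2\ra=-\la(D^\alpha+\omega)u_1,u_2\ra<0 .
\]
So $u_1$ and $u_1-u_2$ span a plane on which $\tilde L\le0$. This plane contains some $g\ne0$ orthogonal to $\cos x$. But for $\omega$ near $-1$,
\[
\la\tilde Lg,g\ra\ge\big(2^\alpha-1-\max_i\|u_i\|_\infty\big)\|g\|^2>0,
\]
a contradiction. Existence follows from Proposition \ref{exist}.
\end{proof}

From now on $\phi=cu$, where $u$ is the ground state. We have proved the assertions of Theorem \ref{main} that precede the list, as well as iii).

\subsection{Spectral properties}

Differentiating \eqref{wave} in $c$ gives
\begin{equation}\label{dc}
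\cL\,\partial_c\phi=-(1+D^\alpha)\phi-A' .
\end{equation}

\begin{proposition}
Items i) and ii) of Theorem \ref{main} hold.
\end{proposition}

\begin{proof}
We have $\cL1=c-1-\phi$, $\cL\phi=-\frac12\phi^2-A$ and $c(1+D^\alpha)\phi=\phi+\frac12\phi^2-A$. By \eqref{dc}, the function $h=1+\phi-c\,\partial_c\phi$ has mean $1$ and satisfies $\cL h=-d$. The splitting $X_0\oplus[h]$ is therefore orthogonal for the form of $\cL$. On $X_0$ the form has one negative direction and the null space $[\phi']$, while $\la\cL h,h\ra=-2\pi d$.
\end{proof}

\begin{remark}\label{remd}
The function $r(c)=c^{-2}(A-c+\frac12)$ satisfies $r'=-d/c^3$. It tends to $0$ as $c\downarrow\frac12$. As $c\to\infty$ it tends to the positive value of $\|u\|^2/4\pi$ at $\omega=1$.

Near $c=\frac12$, the modes $n\ge2$ of $u$ have norm $O(\|u\|_\infty\|u\|)$ by \eqref{eq}. So \eqref{coef} gives $A\le(2^{\alpha+1}-2+o(1))(c-\frac12)$. If $2^\alpha<\frac32$, then $r<0$ near $\frac12$, and $d$ vanishes at a minimum of $r$. This threshold for $\alpha$ was found in \cite{LP}.
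\end{remark}

\section{Spectral Stability}

Write $P=P(\phi)$ and $P'=dP/dc$.

\begin{lemma}\label{mom}
If $\alpha\ge\frac12$, or if $A'+\frac1\pi\cB_c(\phi)>0$, then $P'>0$.
\end{lemma}

\begin{proof}
Pairing \eqref{dc} with $\phi$ gives $\frac d{dc}\int\phi^3=12P$. Pairing \eqref{wave} with $\phi$ gives $\frac14\int\phi^3=\cB_c(\phi)=cP-2\pi A$. Together they yield
\begin{equation}\label{Pc}
cP'=2\pi\Big(A'+\frac P\pi\Big).
\end{equation}
Since $A=c^2\|u\|^2/4\pi$, we have $A'=2A/c+\la\partial_\omega u,u\ra/2\pi$. By \eqref{slope}, $A'>0$ if $\alpha\ge\frac12$, which settles the first case.

In the second case \eqref{Pc} suffices if $\cB_c(\phi)\le P$. Otherwise $(c-1)P>2\pi A$, so $c>1$. Then \eqref{slope} gives $A'\ge-\frac A{c(c-1)}$, while $\frac P\pi>\frac{2A}{c-1}$. Again $P'>0$.
\end{proof}

\begin{remark}\label{remcond}
The bounds \eqref{slope} are needed only to drop the hypothesis that $d$ never vanishes, and to obtain the criterion of \cite{ABMNO}, which has $\cB_c(\phi)$ where \eqref{Pc} has $P$. Indeed, if $d\ne0$ for all $c$, then the function $r$ of Remark \ref{remd} is monotone, hence increasing and positive. So $cA'>1+2A-c>c$, and $P'>0$ by \eqref{Pc}.
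\end{remark}

\begin{proposition}\label{spec}
If $P'>0$, then $\la\cL g,g\ra>0$ for every $g\in H^{\alpha/2}\setminus[\phi']$ orthogonal to $1$ and to $(1+D^\alpha)\phi$, and $\phi$ is spectrally stable.
\end{proposition}

\begin{proof}
By \eqref{dc}, $\la\cL\partial_c\phi,\partial_c\phi\ra=-P'<0$. The two constraints describe the complement of $\partial_c\phi$ in $X_0$ that is orthogonal for the form of $\cL$. Since $n(\cL|_{X_0})=1$, the form is nonnegative there, with null space $[\phi']$.

The operator $J\cL=c\,\partial_x-J(1+\phi)$ is a perturbation of $c\,\partial_x$ of order $1-\alpha<1$. So it has compact resolvent on $X_0$, and its eigenfunctions are smooth. Suppose that $J\cL g=\lambda g$ with $g\in X_0$ and $\operatorname{Re}\lambda\ne0$. Pairing with $(1+D^\alpha)\phi$ and using $\cL\phi'=0$ gives $\la g,(1+D^\alpha)\phi\ra=0$. Pairing with $\cL g$ and taking real parts gives $\la\cL g,g\ra=0$. So $g$ is a multiple of $\phi'$. Then $\lambda g=0$, and $g=0$.
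\end{proof}

Lemma \ref{mom} and Proposition \ref{spec} prove iv).

\section{Orbital Stability}

We finish with the usual penalized Lyapunov functional, which proves v).

\begin{proposition}
If $\alpha>1$, then $\phi$ is orbitally stable.
\end{proposition}

\begin{proof}
Give $H^{\alpha/2}$ the norm $(2P(\cdot))^{1/2}$. For $\Lambda>0$, the functional
\[
\cG_\Lambda(u)=\cG(u)+\Lambda\big[(P(u)-P(\phi))^2+M(u)^2\big]
\]
is smooth, translation invariant and conserved. It is critical at $\phi$, with Hessian
\[
\la\cL g,g\ra+2\Lambda\big[\la(1+D^\alpha)\phi,g\ra^2+\la1,g\ra^2\big].
\]

For large $\Lambda$, this form is coercive on the orthogonal complement of $\phi'$ in $H^{\alpha/2}$. Otherwise there are unit vectors $g_k$ in that complement on which the form with $\Lambda=k$ is at most $1/k$. Any weak limit $g$ satisfies the two constraints of Proposition \ref{spec} and $\la\cL g,g\ra\le0$. Since $P'>0$ by Lemma \ref{mom}, it follows that $g=0$. Then $g_k\to0$ in $L^2$ and $\la\cL g_k,g_k\ra\to c>0$, a contradiction.

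Let $\varrho(u)=\min_y\|u(\cdot+y)-\phi\|_{H^{\alpha/2}}$. For a minimizing $y$, the difference $u(\cdot+y)-\phi$ is orthogonal to $\phi'$ in $H^{\alpha/2}$. Taylor's formula gives $\delta,\varepsilon_0>0$ such that
\[
\cG_\Lambda(u)-\cG_\Lambda(\phi)\ge\delta\varrho(u)^2\qquad\text{whenever }\varrho(u)\le\varepsilon_0 .
\]
Let $\varepsilon\le\varepsilon_0$. If $u(0)$ is close enough to $\phi$, then $\varrho(u(0))<\varepsilon$ and $\cG_\Lambda(u(0))-\cG_\Lambda(\phi)<\delta\varepsilon^2$. By Proposition \ref{gwp} the solution is global, and the continuous function $\varrho(u(t))$ can never reach $\varepsilon$.
\end{proof}

\end{document}
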